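\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\lcm}{lcm}

\title[Sharp Coefficient Bounds for Cusp Forms]{Sharp Coefficient Bounds for Cusp Forms of Level 2 and of Level $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound every coefficient of a weight $k$, level 2 cusp form by $d(n)n^{\frac{k-1}{2}}$ times an explicit weighted sum of its initial coefficients, and we show that the weights are essentially best possible. This corrects and sharpens a theorem of Jenkins and Pratt, which is false as stated when $k$ is large. For every level $N\geq 2$ we determine, to within a power of $k$, the best constant in the analogous bound by the coefficients up to the Sturm bound. We also give matching upper and lower estimates that are uniform in $N$.
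\end{abstract}

\maketitle

\section{Introduction}
Many arithmetic functions split into a coefficient of an Eisenstein series and a coefficient of a cusp form, and to use such a splitting one must know how large the second term can be. Let $G=\sum_{n\geq1}a(n)q^n$ belong to the space $S_k(N)$ of cusp forms of even weight $k$ for $\Gamma_0(N)$, and let $d(n)$ count the divisors of $n$. By the work of Deligne \cite{Del}, the quantity
\begin{align*}
D(G)=\sup_{n\geq1}\frac{|a(n)|}{d(n)n^{\frac{k-1}{2}}}
\end{align*}
is finite, and it equals 1 when $G$ is a newform. Since finitely many coefficients determine $G$, one would like to estimate $D(G)$ from those coefficients alone.

Jenkins and Rouse \cite{JR} did this in level 1. In level 2, put $\ell=\lfloor k/4\rfloor$, so that $\dim S_k(2)=\ell-1$ for $k\geq8$. The main theorem of Jenkins and Pratt \cite{JP} asserts that
\begin{align}\label{JPbound}
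D(G)\leq\sqrt{\log k}\left(103\sum_{m=1}^{\ell-1}\frac{|a(m)|}{m^{\frac{k-1}{2}}}+B(k)\sum_{m=1}^{\ell-1}|a(m)|e^{-7.288m}\right),
\end{align}
with an explicit $B(k)$ of size $e^{O(k)}k^{-k/2}$. (We refer throughout to the arXiv version of \cite{JP}.) Later results require more information about $G$. Choi and Im \cite{CI} treat level 3 using the initial coefficients at both cusps. Schulze-Pillot and Yenirce \cite{SPY} bound $D(G)$ in every level in terms of the Petersson norm. The quantitative Sturm bound of Pollack \cite[Theorem 4.8]{Pol} has a hypothesis on the expansions at all cusps.

We use only the expansion at infinity, and we look for the correct size of the bound. Define positive integers $b_\ell(j)$ and weights $w_k(m)$ by
\begin{gather*}
\Pi(t)=\prod_{i\not\equiv2\ (\mathrm{mod}\ 4)}\frac{1}{1-t^i}=\prod_{i=1}^\infty\frac{1+t^{2i-1}}{1-t^{2i}},\qquad \Pi(t)^{8\ell}=\sum_{j=0}^\infty b_\ell(j)t^j,\\
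w_k(m)=64^{2-\ell}\,b_\ell(\ell-1-m).
\end{gather*}

\begin{theorem}\label{Main}
For every even $k\geq8$, every $G=\sum a(n)q^n\in S_k(2)$ and every $n\geq1$,
\begin{align*}
|a(n)|\leq\left(8|a(1)|+1500\sum_{m=1}^{\ell-1}w_k(m)|a(m)|\right)d(n)n^{\frac{k-1}{2}}.
\end{align*}
As $k\to\infty$, both $8$ and $1500$ may be replaced by $1+o(1)$.
\end{theorem}

Let $F_{k,m}=q^m+O(q^\ell)$, for $1\leq m\leq\ell-1$, be the echelon basis of $S_k(2)$. In any bound of the above shape, the smallest admissible multiplier of $|a(m)|$ is exactly $D(F_{k,m})$. Our second theorem compares this number with $w_k(m)$. Put $\theta_k(m)=1$ if $k\equiv2\pmod4$, and $\theta_k(m)=|1-2\pi m/k|$ if $4\mid k$.

\begin{theorem}\label{Sharp}
We have $D(F_{k,1})\to1$ as $k\to\infty$. Moreover, there are an absolute constant $C_0$ and numbers $\delta_k$ with $k^{-1/3}\ll\delta_k\ll1$ such that
\begin{align*}
D(F_{k,m})\asymp\delta_k\,\theta_k(m)\,w_k(m)
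\end{align*}
uniformly for $2\leq m\leq\ell-1$, provided that $k\equiv2\pmod4$ or $|m-\frac{k}{2\pi}|\geq C_0$.
\end{theorem}

In particular $D(F_{k,\ell-1})\gg k^{-1/3}64^{-\ell}$, while the right side of \eqref{JPbound} is $e^{O(k)}k^{-k/2}$ for this form. Hence \emph{\eqref{JPbound} is false for all large $k$}. The error occurs in Section 5 of \cite{JP}, where $F_{k,m}(-1/z)$ is expanded as a Fourier series although only $z^{-k}F_{k,m}(-1/z)$ is periodic. This inserts a spurious factor $|z|^{-2k}$ into an integral near the cusp 0. Theorem \ref{Main} implies the valid replacement
\begin{align}\label{Corrected}
D(G)\leq8|a(1)|+4300\cdot23^\ell\sum_{m=1}^{\ell-1}|a(m)|e^{-7.288m},
\end{align}
in which 23 cannot be lowered to $22.8$.

Now let $N\geq2$ be arbitrary, with $\omega(N)$ distinct prime factors. Put
\begin{align*}
\kappa=\frac{N}{12}\prod_{p\mid N}\left(1+\frac1p\right),\qquad K=k\kappa,\qquad N_0=\min_{p\mid N}\gcd(N,p^2).
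\end{align*}
Thus $K$ is the Sturm bound. Let $C(N,k)$ be the least constant such that
\begin{align*}
|a(n)|\leq C(N,k)\left(\sum_{m\leq K}\frac{|a(m)|}{m^{\frac{k-1}{2}}}\right)d(n)n^{\frac{k-1}{2}}
\end{align*}
for all $G\in S_k(N)$ and all $n$. Its size is governed by the functions
\begin{align}\label{Udef}
U(z)=\prod_{d\mid N}\eta(Nz/d)^{2e_d},\qquad\Phi(z)=\im(z)|U(z)|^2,
\end{align}
where $e_d=\frac{\mu(d)N}{d\varphi(N)}$. Let $\mathcal C$ run over the noncontractible loops in the cylinder $\HH/\ZZ$, and set
\begin{align*}
\tau_N=\sup_{\mathcal C}\min_{z\in\mathcal C}\Phi(z),\qquad s_N=\max_{p\mid N}\frac{p^{-2/(p-1)}}{\gcd(N,p^2)},\qquad c_N=\frac{s_N}{4\pi e\,\tau_N}.
\end{align*}

\begin{theorem}\label{AllLevels}
Let $N\geq2$ and let $k$ be even. Each formula below asserts both an upper and a lower bound.
\begin{enumerate}
\item For fixed $N$ and $k\to\infty$,
\begin{align*}
C(N,k)=k^{O_N(1)}(c_Nk)^{k/2}.
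\end{align*}
In level $2$ we have $c_2=2\pi^2/(e\,\Gamma(1/4)^4)=0.0420\ldots$.
\item Whenever $S_k(N)\neq\{0\}$,
\begin{align*}
C(N,k)=N^{O(1)}e^{O(k\omega(N))}\left(\frac{kN}{N_0}\right)^{k/2},
\end{align*}
where the implied constants are absolute and effective.
\end{enumerate}
\end{theorem}

In level 1 the bound of \cite{JR} gives a constant $e^{O(k)}$, so the factor $k^{k/2}$ is the cost of having a second cusp. If $N$ is a prime or the square of a prime, then $N_0=N$, and the level enters only through a power of $N$ whose exponent is bounded independently of $k$. We have not determined the powers of $k$ and $N$ in Theorem \ref{AllLevels}, and we do not prove that $\delta_k\gg1$ in Theorem \ref{Sharp}.

As in \cite{JR} and \cite{JP}, our upper bounds pass through the Petersson norm, but we use norms of Hecke operators in place of symmetric square $L$-functions. In level 2 we expand $F_{k,m}$ in a basis that the Fricke involution permutes up to scalars, and we show that for $m\geq2$ the main term comes from the basis element with a simple zero at the cusp 0. The expansion is equivalent to the generating function of Garthwaite and Jenkins \cite{GJ}, and the saddle point method was applied to coefficients of this kind by Mallows, Odlyzko and Sloane \cite{MOS}. In level $N$ we apply the maximum principle to $G/U^k$ on the sublevel sets of $\Phi$. The matching lower bound for fixed $N$ comes from Serre duality and an integral through a saddle point of $\Phi$.

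Section \ref{Background} collects general facts relating $D(G)$ to the Petersson norm and to the other cusps. Sections \ref{Eta} and \ref{Norms} contain the level 2 estimates, from which Theorems \ref{Main} and \ref{Sharp} are deduced in Section \ref{Proofs2}. We study $\Phi$ in Section \ref{LevelN} and prove Theorem \ref{AllLevels} in Section \ref{ProofN}.

\section{Background}\label{Background}
Throughout, $N\geq2$, $\Gamma=\Gamma_0(N)$, $\omega=\omega(N)$, $z=x+iy$ and $q=e^{2\pi iz}$. Implied constants are absolute unless we indicate otherwise. The slash operator includes the factor $\det^{k/2}$, and the Petersson norm is normalized by
\begin{align*}
\|G\|^2=\frac{(4\pi)^{k-1}}{(k-2)!}\int_{\Gamma\backslash\HH}|G(z)|^2y^{k-2}\,dx\,dy.
\end{align*}
We often use the fact that the maximum of $u^{k/2}e^{-2\pi u}$ for $u>0$ is $(k/4\pi e)^{k/2}$.

Every cusp $\fa$ is represented by a reduced fraction with denominator $c\mid N$, and a reduced fraction with denominator $u$ belongs to a cusp with $c=\gcd(u,N)$. The cusp $\infty$ corresponds to $c=N$. The width of $\fa$ is $h=N/\gcd(N,c^2)$, and
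\begin{align}\label{width}
c^2h=\lcm(c^2,N)\leq N^2/N_0\qquad(\fa\neq\infty),
\end{align}
with equality for $c=N/p$ and a suitable prime $p$. Choose $g_\fa\in\mathrm{SL}_2(\ZZ)$ sending $\infty$ to the representative of $\fa$, and put $\sigma_\fa=g_\fa\,\mathrm{diag}(h^{1/2},h^{-1/2})$ and $\sigma_\infty=1$. We write $G|\sigma_\fa=\sum a_\fa(n)q^n$.

For $k\geq4$ let $P_\fa\in S_k(N)$ be the Poincar\'e series with $\langle G,P_\fa\rangle=a_\fa(1)$ for all $G$. By \cite[Chapter 3]{Iwa}, its $n$th coefficient at the cusp $\fb$ is
\begin{align}\label{Poincare}
\mathbf 1_{\fa=\fb,\,n=1}+2\pi i^{-k}n^{\frac{k-1}{2}}\sum_{\nu>0}\frac{S_{\fa\fb}(1,n;\nu)}{\nu}J_{k-1}\left(\frac{4\pi\sqrt n}{\nu}\right).
\end{align}
Here the Kloosterman sum has one term of modulus 1 for each bottom row $(\nu,\nu')$ of $\sigma_\fa^{-1}\Gamma\sigma_\fb$, with $\nu'$ taken modulo $\nu$. These rows are integral if $\fb=\fa$, and they lie in $\sqrt h\,(c\ZZ\times\ZZ)$ if $\fb=\infty$. In both cases $|S_{\fa\fb}(1,n;\nu)|\leq\nu$. From \cite[10.14.4 and 10.19.8]{DLMF} we have, for $r\geq3$,
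\begin{align}\label{Bessel}
|J_r(u)|\leq\frac{(u/2)^r}{r!}\quad(u>0),\qquad J_r(u)\gg r^{-1/3}\quad(r-r^{1/3}\leq u\leq r).
\end{align}

Define $\lambda_k>0$ by $\lambda_k^{-2}=e^{-2\pi}\sum_{i=0}^{k-2}(2\pi)^i/i!$. Then $\lambda_k\leq e^\pi$ for all $k$, while $\lambda_k<1.34$ for $k\geq8$ and $\lambda_k=1+O(k^{-5})$.

\begin{lemma}\label{Hecke}
Every $G\in S_k(N)$ satisfies $D(G)\leq\lambda_k2^\omega\sqrt N\,\|G\|$. If $N=2$, then $D(G)\leq\lambda_k\|G\|$.
\end{lemma}
\begin{proof}
The region $0\leq x<1$, $y>1/2$ embeds in $\Gamma\backslash\HH$. Integrating over it gives $|a(1)|\leq\lambda_k\|G\|$. Let $T_n$ be the $n$th Hecke operator of level $N$ divided by $n^{\frac{k-1}{2}}$. The first coefficient of $T_nG$ is $a(n)n^{-\frac{k-1}{2}}$, so it is enough to bound the operator norm of $T_n$, and by multiplicativity we may take $n=p^j$. If $p\nmid N$, then $T_{p^j}$ is self-adjoint, and Deligne's theorem gives $\|T_{p^j}\|\leq j+1$.

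Suppose that $p^r\,\|\,N$ with $r\geq1$, and write $T=T_p$, so that $T_{p^j}=T^j$. Since $T$ is $p^{-1/2}$ times a sum of $p$ slash operators, $\|T\|\leq\sqrt p$. The space $S_k(N)$ is the orthogonal sum, over newforms $f$ of level dividing $N$, of the $T$-stable spaces spanned by the forms $f(dz)$ that it contains. On each such space
\begin{align*}
T^{r-1}(T-\alpha)(T-\beta)=0,
\end{align*}
where $\alpha,\beta$ are the normalized local parameters of $f$ at $p$. We have $|\alpha|,|\beta|\leq1$, with equality if $p$ does not divide the level of $f$. Therefore
\begin{align*}
T^{r-1+i}=T^{r-1}\left(\alpha^i+(\alpha^{i-1}+\alpha^{i-2}\beta+\dots+\beta^{i-1})(T-\alpha)\right),
\end{align*}
and $\|T^j\|\leq2p^{r/2}(j+1)$ for all $j$. This proves the first claim.

If $N=2$, the spaces have dimension 1 or 2. In dimension 2, the matrix of $T$ in a suitable orthonormal basis is $\left(\begin{smallmatrix}\alpha&u\\0&\beta\end{smallmatrix}\right)$, with $1+|u|^2\leq\|T\|^2\leq2$. Hence $\|T^j\|\leq1+j|u|\leq j+1$.
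\end{proof}

\begin{lemma}\label{OtherCusp}
For $G\in S_k(N)$ and $\fa\neq\infty$ we have $|a_\fa(1)|\ll k^{3/2}N^2D(G)$.
\end{lemma}
\begin{proof}
Since $d(n)\leq2\sqrt n$, we have $|G(z)|\leq2D(G)\sum n^{k/2}e^{-2\pi ny}$. The sum is at most the corresponding integral plus the maximum of the summand, so
\begin{align*}
y^{k/2}|G(z)|\ll D(G)(k/4\pi e)^{k/2}\left(1+\sqrt k/y\right).
\end{align*}
The left side is $\Gamma$-invariant. Put $Y=k/4\pi$. For $x$ in a suitable interval of length 1, the point $\sigma_\fa(x+iY)$ has imaginary part at least $Y/(c^2h(Y^2+\frac14))\gg1/(kN^2)$. Extracting the first Fourier coefficient of $G|\sigma_\fa$ at height $Y$ gives the lemma.
\end{proof}

Finally we recall a form of Serre duality \cite[Theorem 3.1]{Bor}. Suppose that finitely many numbers $x_{\fa,m}$, with $m\geq1$, satisfy $\sum x_{\fa,m}a_\fa(m)=0$ for all $G\in S_k(N)$. Then some weakly holomorphic form of weight $2-k$ for $\Gamma$ has the expansion $\sum_mx_{\fa,m}q^{-m}+O(1)$ at each cusp $\fa$.

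\section{Eta Quotient Coefficients}\label{Eta}
In Sections \ref{Eta}--\ref{Proofs2} we take $N=2$, write $k=4\ell+2\varepsilon\geq8$ with $\varepsilon\in\{0,1\}$, and abbreviate $b_\ell(j)$ to $b(j)$. Let $s'$ be the odd part of $s$, and let $\sigma$ be the sum of divisors function. We need the following level 2 forms, of weights 0, 4 and 2:
\begin{align*}
\psi&=\frac{\eta(z)^{24}}{\eta(2z)^{24}}=q^{-1}\prod_{i\geq1}(1-q^{2i-1})^{24},\\
S_4&=\frac{\eta(2z)^{16}}{\eta(z)^8}=q\,\Pi(-q)^{-8},\\
E&=-\frac q\psi\frac{d\psi}{dq}=1+24\sum_{s\geq1}\sigma(s')q^s.
\end{align*}
The Fricke involution $W=\sigma_0$ is an isometry of $S_k(2)$. The transformation law of $\eta$ gives $\psi|W=64^2/\psi$, $S_4|W=S_4\psi/64$ and $E|W=-E$. Consequently the forms
\begin{align*}
M_n=S_4^\ell\psi^{\ell-n}E^\varepsilon=q^n+O(q^{n+1}),\qquad1\leq n\leq\ell-1,
\end{align*}
satisfy
\begin{align}\label{Fricke}
M_n|W=\pm64^{\ell-2n}M_{\ell-n},
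\end{align}
and they form a basis of $S_k(2)$.

For $i\neq0$ the series $\psi^iE$ is a derivative and has constant term 0. Hence the coefficient of $M_n$ in a form $G$ is the constant term of $GE/M_n$. It follows that
\begin{align}\label{Expansion}
F_{k,m}=\sum_{n=m}^{\ell-1}c(m,n)M_n,
\end{align}
where $c(m,n)$ is the coefficient of $q^{n-m}$ in
\begin{align*}
H_n=\frac{q^nE}{M_n}=E^{1-\varepsilon}\prod_{i\geq1}(1-q^{2i-1})^{24n-16\ell}(1-q^{2i})^{-8\ell}.
\end{align*}

\begin{lemma}\label{Majorant}
For $j\geq1$ and $1\leq m\leq n\leq\ell-1$ we have
\begin{gather*}
b(j-1)\leq\frac{j}{8\ell}\,b(j),\\
|c(m,n)|\leq2^{n-m}b(n-m),\qquad|c(m,\ell-1)|\leq b(\ell-1-m).
\end{gather*}
\end{lemma}
\begin{proof}
Write $\log\Pi(t)=\sum\pi_st^s/s$. Then $\pi_s$ is the sum of the divisors of $s$ that are not $2$ modulo $4$, so $\pi_s\geq\sigma(s')$. The first inequality follows from the recursion $jb(j)=8\ell\sum_{s\geq1}\pi_sb(j-s)$.

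Write $f\preceq g$ if each coefficient of $f$ is bounded in absolute value by the corresponding coefficient of $g$. We claim that
\begin{align}\label{Emaj}
E\preceq\prod_{i\geq1}(1+q^{2i-1})^{24}=1+24q+276q^2+\cdots.
\end{align}
The coefficient of $q^s$ on the left is at most $12s(s+1)$, which settles $s\leq2$. For $s\geq3$, take one odd power of $q$ from each of three or four of the 24 copies of the product. This shows that the coefficient on the right is at least $\binom{24}{3}(s^2-1)/8$ for odd $s$ and at least $\binom{24}{4}s(s^2-4)/48$ for even $s$, proving \eqref{Emaj}.

If $\ell\geq3$, then \eqref{Emaj} gives $H_{\ell-1}\preceq\Pi(q)^{8\ell}$, which is the third inequality. For $\ell=2$ that inequality is trivial. For general $n$ we have $|24n-16\ell|\leq16\ell-24$, so \eqref{Emaj} gives
\begin{align*}
H_n\preceq\prod_{i\geq1}(1-q^{2i-1})^{-16\ell}(1-q^{2i})^{-8\ell}.
\end{align*}
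If $s=2^vs'$, the coefficient of $q^s/s$ in the logarithm of this product is $8\ell\,2^{v+1}\sigma(s')\leq8\ell\,2^s\pi_s$. Thus $H_n\preceq\Pi(2q)^{8\ell}$, which is the second inequality.
\end{proof}

\begin{lemma}\label{Saddle2}
There is an absolute constant $C_0\geq1$ such that, for large $k$,
\begin{align*}
|c(m,\ell-1)|\asymp\theta_k(m)\,b(\ell-1-m)
\end{align*}
whenever $\varepsilon=1$ or $|m-\frac{k}{2\pi}|\geq C_0$.
\end{lemma}
\begin{proof}
Put $j=\ell-1-m$ and substitute $q=-t$. Up to sign, $c(m,\ell-1)$ is the coefficient of $t^j$ in $A(t)\Pi(t)^{8\ell}$, where
\begin{align*}
A(t)=\sum_{i\geq0}A_it^i=\left(1-24\sum_{i\text{ odd}}\frac{it^i}{1+t^i}\right)^{1-\varepsilon}\prod_{i\text{ odd}}(1+t^i)^{-24}.
\end{align*}
Fix a small $\rho>0$ with $\sum_{i\geq1}|A_i|\rho^i\leq\frac12$. If $j\leq\rho\ell$, Lemma \ref{Majorant} gives $b(j-i)\leq\rho^ib(j)$. Hence $|c(m,\ell-1)|\asymp b(j)$, and also $\theta_k(m)\asymp1$ in this range.

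Let $\rho\ell\leq j\leq\ell$. The series $8t\Pi'(t)/\Pi(t)=8t+\cdots$ has nonnegative coefficients, so it equals $j/\ell$ at a unique $t>0$, which lies in a fixed compact subinterval of $(0,\frac18]$. On the circle of radius $t$, the function $|\Pi|$ has a unique and nondegenerate maximum at $t$. Laplace's method applied to Cauchy's formula (see \cite[Section VIII.8]{FS}) therefore gives, uniformly,
\begin{align*}
|c(m,\ell-1)|/b(j)=|A(t)|+O(1/\ell).
\end{align*}
If $\varepsilon=1$, then $A(t)\asymp1$ and we are done.

If $\varepsilon=0$, the first factor of $A$ has negative derivative. It vanishes at $t=e^{-\pi}$, because the weight 2 form $E$ vanishes at the elliptic point $\frac{1+i}{2}$. Thus $|A(t)|\asymp|t-e^{-\pi}|$. The invariant function $y^2|S_4|$ is stationary at the elliptic point, and differentiating in $y$ shows that $8t\Pi'/\Pi=1-2/\pi$ at $t=e^{-\pi}$. Therefore
\begin{align*}
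|A(t)|\asymp\left|\frac j\ell-1+\frac2\pi\right|=\frac2\pi\left|1-\frac{2\pi(m+1)}{k}\right|,
\end{align*}
and this dominates the error term if $C_0$ is large enough.
\end{proof}

\section{Petersson Norm Bounds}\label{Norms}
By \eqref{Fricke}, we need only estimate the first half of the basis.

\begin{lemma}\label{Mnorm}
For $1\leq r\leq\ell/2$ we have $\|M_r\|\leq\sqrt2\cdot4^rr^{-\frac{k-1}{2}}$. In addition, $\|M_1\|^2\leq1+O(k^{-5})$.
\end{lemma}
\begin{proof}
Let $\mathcal F=\{|x|\leq\frac12,\ |z|^2\geq\frac12\}$. Then $\mathcal F\cup W\mathcal F$ is a fundamental domain for $\Gamma_0(2)$, and $y\geq\frac12$ on $\mathcal F$. On the boundary arc $Wz=-\bar z$, so $|\psi|=64$ there. The maximum principle for $1/\psi$ gives $|\psi|\geq64$ on $\mathcal F$. Hence
\begin{align}\label{Wsmall}
\big|(M_r|W)(z)\big|=(64/|\psi(z)|)^{\ell-2r}|M_r(z)|\leq|M_r(z)|\qquad(z\in\mathcal F).
\end{align}
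By \eqref{Emaj} and the product formulas,
\begin{align*}
|M_r(z)|\leq|q|^r\prod_{i\geq1}(1+|q|^{2i-1})^{16\ell-24r+24\varepsilon}(1+|q|^{2i})^{8\ell}.
\end{align*}
Both exponents are at most $4(k-2)$. Since $1+u\leq e^u$, we obtain
\begin{align}\label{Mpoint}
y^{k-2}|M_r(z)|^2\leq e^{-4\pi ry}\left(y\exp\frac{8}{e^{2\pi y}-1}\right)^{k-2}\leq e^{-4\pi ry}(y+0.22)^{k-2}
\end{align}
for $y\geq\frac12$. For the last step, expanding the exponential shows that $y\exp(8/(e^{2\pi y}-1))-y$ is decreasing, and its value at $y=\frac12$ is $0.217\ldots$. Integrating \eqref{Mpoint} and using \eqref{Wsmall} gives $\|M_r\|^2\leq2e^{0.88\pi r}r^{1-k}$. As $e^{0.88\pi}<16$, the first claim follows.

Now let $r=1$ and let $k$ be large. By \eqref{Mpoint}, the range $y\leq\log k$ contributes at most $2(4\pi(1+\log k))^{k-1}/(k-2)!=O(k^{-5})$. For $y\geq\log k$, the middle expression in \eqref{Mpoint} is $(1+O(k^{1-2\pi}))y^{k-2}e^{-4\pi y}$, and $64/|\psi|=O(k^{-2\pi})$ in \eqref{Wsmall}. This range therefore contributes at most $1+O(k^{-5})$.
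\end{proof}

For $\ell\geq3$ we separate the two extreme terms of \eqref{Expansion} and write
\begin{align}\label{Split}
F_{k,m}=\mathbf 1_{m=1}M_1+c(m,\ell-1)M_{\ell-1}+R_m.
\end{align}

\begin{lemma}\label{Remainder}
We have $\|R_m\|\leq1104\,w_k(m)$ and $\|R_m\|\ll(8/9)^\ell w_k(m)$.
\end{lemma}
\begin{proof}
We must sum $u_n=|c(m,n)|\,\|M_n\|/w_k(m)$ over $\max(2,m)\leq n\leq\ell-2$. Lemma \ref{Majorant} gives $b(j-1)\leq b(j)/8$ for $j\leq\ell$, and so
\begin{align*}
|c(m,n)|\leq2^{n-1}8^{n+1-\ell}b(\ell-1-m)=2^{4n+3\ell-10}w_k(m).
\end{align*}
We combine this with Lemma \ref{Mnorm} and the inequality $k\geq4\ell$.

First let $n=\ell-r$ with $2\leq r\leq\ell/2$. Then $\|M_n\|=64^{2r-\ell}\|M_r\|$ by \eqref{Fricke}, so
\begin{align*}
u_n\leq\sqrt{2r}\,2^{10r-10}(2/r^2)^\ell\leq2^{-10}\sqrt{2r}\,(8/r)^{4r}\cdot(1/2)^{\ell-2r}.
\end{align*}
Without the last factor, the terms $r=2,\dots,6$ are at most $128$, $309.4$, $181.1$, $37.4$ and $3.4$, and the remaining terms add up to less than $0.2$. The total is less than 660.

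Next let $3\leq n<\ell/2$. Then
\begin{align*}
u_n\leq\sqrt{2n}\,2^{6n-10}(8/n^2)^\ell\leq\sqrt{2n}\,2^{6n-10}(8/n^2)^{2n+1}\cdot(8/9)^{\ell-2n-1}.
\end{align*}
Without the last factor, the terms $n=3,4,5$ are at most $275$, $91$ and $12$, and the remaining terms add up to less than 1. The total is less than 380. Both of these series converge faster than any geometric series, so restoring the last factors shows that both sums are $O((8/9)^\ell)$.

Finally let $n=2<\ell/2$, so that $m\leq2$. Lemma \ref{Majorant} gives
\begin{align*}
|c(m,2)|\leq2b(2-m)\leq2(\ell-2)!\,(8\ell)^{3-\ell}\,b(\ell-1-m).
\end{align*}
Since $\|M_2\|\leq32\cdot4^{-\ell}$, we get $u_2\leq64(\ell-2)!\,(2/\ell)^{\ell-3}$. This is at most 64 by the arithmetic-geometric mean inequality for $2,3,\dots,\ell-2$, and it is $O(\ell^2(2/e)^\ell)$ by Stirling's formula.
\end{proof}

\section{Proofs of Theorems \ref{Main} and \ref{Sharp}}\label{Proofs2}
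\subsection{Proof of Theorem \ref{Main}}
Since $G=\sum_{m<\ell}a(m)F_{k,m}$, it is enough to treat $G=F_{k,m}$. If $\ell=2$, then $F_{k,1}=M_1$ and $D(M_1)\leq1.34\cdot4\sqrt2<8$. Let $\ell\geq3$. By \eqref{Fricke} and Lemma \ref{Majorant}, the middle term of \eqref{Split} has norm at most $w_k(m)\|M_1\|$. Lemma \ref{Hecke} now gives
\begin{align*}
D(F_{k,m})\leq\lambda_k\big(\mathbf 1_{m=1}\|M_1\|+w_k(m)\|M_1\|+\|R_m\|\big).
\end{align*}
Both assertions follow from Lemmas \ref{Mnorm} and \ref{Remainder}, since $1.34(4\sqrt2+1104)<1500$. \qed

For $0<t<1$ we have $b(j)\leq t^{-j}\Pi(t)^{8\ell}$, and therefore
\begin{align}\label{wbound}
w_k(m)\leq4096\,t\left(\frac{\Pi(t)^8}{64t}\right)^\ell t^m.
\end{align}
At $t=e^{-7.288}$ we have $4096t<2.81$ and $\Pi(t)^8/(64t)<23$. This proves \eqref{Corrected}.

\subsection{Proof of Theorem \ref{Sharp}}
We may assume that $k$ is large. At $t=1/9$ we have $\Pi(t)^8/(64t)<0.4$, so $w_k(1)\to0$ by \eqref{wbound}. Theorem \ref{Main} then gives $1\leq D(F_{k,1})\leq1+o(1)$.

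Define
\begin{align*}
\delta_k=D(M_1|W)=64^{\ell-2}D(M_{\ell-1}).
\end{align*}
Lemmas \ref{Hecke} and \ref{Mnorm} give $\delta_k\leq1+o(1)$. For the lower bound we compare $M_1$ with a Poincar\'e series. We have $\langle M_1,P_\infty\rangle=1$, and $\|P_\infty\|\leq\lambda_k$ because $|a(1)|\leq\lambda_k\|G\|$ for all $G$. Thus
\begin{align*}
\|M_1-P_\infty\|^2=\|M_1\|^2-2+\|P_\infty\|^2\ll k^{-5}.
\end{align*}
As $P_\infty|W=P_0$, Lemma \ref{Hecke} gives $\delta_k=D(P_0)+O(k^{-2})$.

In \eqref{Poincare} with $\fa=0$ and $\fb=\infty$, the moduli are $\nu=j\sqrt2$ with $j$ odd, and the Kloosterman sum for $j=1$ has a single term. Put $r=k-1$. The condition
\begin{align*}
r-r^{1/3}\leq2\pi\sqrt{2n}\leq r
\end{align*}
defines an interval of length $\asymp k^{4/3}$ consisting of numbers $n\asymp k^2$. Ingham \cite{Ing} showed that $[X,X+X^{0.63}]$ contains a prime for all large $X$, so we may choose a prime $n$ in our interval. By \eqref{Bessel}, the term $j=1$ of the sum has modulus $\gg k^{-1/3}$, and the other terms contribute at most $\sum_{j\geq3}(e/2j)^r$. Since $d(n)=2$, we conclude that $\delta_k\gg k^{-1/3}$.

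For $m\geq2$, equation \eqref{Split} and Lemmas \ref{Hecke} and \ref{Remainder} give
\begin{align*}
D(F_{k,m})=w_k(m)\left(\delta_k\frac{|c(m,\ell-1)|}{b(\ell-1-m)}+O\big((8/9)^\ell\big)\right).
\end{align*}
In the stated range $\theta_k(m)\gg1/k$, so Lemma \ref{Saddle2} completes the proof. \qed

Since $F_{k,\ell-1}=M_{\ell-1}$ and $e^{7.288}/64>22.85$, the lower bound for $\delta_k$ also shows that 23 cannot be replaced by $22.8$ in \eqref{Corrected}.

\section{Calculations in Level $N$}\label{LevelN}
We return to general $N\geq2$, and write $\tau=\tau_N$. The powers in \eqref{Udef} are defined by means of $\log\eta=\pi iz/12+\sum\log(1-q^n)$. Thus $U$ is holomorphic and nonzero on $\HH$, and $U=q^\kappa(1+O(q))$. If $L=12\varphi(N)$, then $U^L$ is a product of integral powers of the functions $\eta(Nz/d)^{24}$. Since $\sum_{d\mid N}e_d=1$, it has weight $L$ for $\Gamma$. It follows that $\Phi$ is $\Gamma$-invariant. The Laplacian of $\log\Phi$ is $-1/y^2$, so $\log\Phi$ is superharmonic and has no local minimum.

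\begin{lemma}\label{CuspValues}
For each cusp $\fa\neq\infty$ there is a constant $s_\fa>0$ such that $\Phi(\sigma_\fa z)=s_\fa y(1+O_N(e^{-2\pi y}))$ as $y\to\infty$. The largest of these constants is $s_N$.
\end{lemma}
\begin{proof}
Let $M\mid N$ and $u=\gcd(c,M)$. The matrix $\mathrm{diag}(M,1)g_\fa$ lies in $\mathrm{SL}_2(\ZZ)\left(\begin{smallmatrix}u&*\\0&M/u\end{smallmatrix}\right)$, so the invariance of $y|\eta|^4$ gives
\begin{align*}
\im(g_\fa z)\,|\eta(Mg_\fa z)|^4\sim(u/M)^2\,y\exp\left(-\frac{\pi u^2y}{3M}\right).
\end{align*}
Put $M=N/d$, raise to the power $e_d$, and multiply over squarefree $d\mid N$. The exponentials cancel, because $\sum\mu(d)\gcd(c,N/d)^2=0$, as one sees by pairing $d$ with $dp$ for a prime $p\mid N/c$. For such a prime, the $p$-adic valuation of $M/u$ is that of $N/c$, less 1 if $p\mid d$, and $\sum_{p\mid d}e_d=-1/(p-1)$. No other prime divides $M/u$. Replacing $z$ by $hz$, we obtain $\Phi(\sigma_\fa z)\sim s_\fa y$ with
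\begin{align*}
s_\fa=\frac{\lcm(c^2,N)}{N^2}\prod_{p\mid N/c}p^{-2/(p-1)}.
\end{align*}
The error term comes from the $q$-expansion of $U^L|\sigma_\fa$. Each $p\mid N/c$ contributes a factor at most $p^{-2/(p-1)}/\gcd(N,p^2)<1$ to $s_\fa$, with equality when $c=N/p$. This proves the last claim.
\end{proof}

Thus $\Phi$ tends to 0 at the cusp $\infty$ and to infinity at every other cusp, and $\Phi:\Gamma\backslash\HH\to(0,\infty)$ is proper. For large $t$ the set $\{\Phi>t\}$ lies in the union of the open Ford discs, whose images in $\HH/\ZZ$ are disjoint discs. Hence $0<\tau<\infty$.

For $Y\geq1$ let $X_Y$ be the set of $z\in\HH$ such that $\im(\sigma_\fa^{-1}\gamma z)\leq Y$ for all $\gamma\in\Gamma$ and all $\fa\neq\infty$. Because the Ford discs are disjoint, $X_Y$ contains the horocycles $\sigma_\fa(\mathbb R+iY)$.

\begin{lemma}\label{Uniform}
We have $\tau\geq e^{-O(\omega)}/N$, and $\Phi\leq e^{O(\omega)}/N_0$ on $X_1$.
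\end{lemma}
\begin{proof}
For $\zeta\in\HH$ define
\begin{align*}
Q_N(\zeta)=\sum_{d\mid N}e_d\re\frac{1+e^{2\pi i\zeta/d}}{1-e^{2\pi i\zeta/d}}=\frac{N}{\pi\varphi(N)}\sum_{\substack{n\in\ZZ\\ \gcd(n,N)=1}}\frac{\im\zeta}{|\zeta+n|^2}.
\end{align*}
The two expressions agree by the partial fraction expansion of the cotangent. The second shows that $Q_N\geq0$. The first shows that
\begin{align}\label{Qbound}
|Q_N(\zeta)-1|\leq\sum_{d\mid N}\frac{d|e_d|}{\pi\im\zeta}\leq\frac{4^{\omega(N)}}{\im\zeta},
\end{align}
which holds for $N=1$ as well. Expanding the logarithms in \eqref{Udef} gives
\begin{align}\label{logU}
\log|U(z)|=-2\pi\kappa y+\sum_{r\geq1}\frac{1-Q_N(rNz)}{r}.
\end{align}

Take $y=1/N$. Let $p_1<\dots<p_\omega$ be the primes dividing $N$, and put $\rho_j=\prod_{i>j}(1-1/p_i)^{-1}$. Since $p_i\geq2i-1$, we have $\rho_j\ll\sqrt{\omega/(j+1)}$ for $0\leq j<\omega$. Dropping coprimality conditions gives $Q_N\leq\rho_jQ_{p_1\cdots p_j}$, so \eqref{Qbound} yields $Q_N(rNz)\leq2\rho_j$ for $4^j\leq r<4^{j+1}$. For $r\geq4^\omega$ we use \eqref{Qbound} directly. Altogether
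\begin{align*}
\sum_{r\geq1}\frac{Q_N(rNz)-1}{r}\leq O\Big(1+\sum_{j<\omega}\rho_j\Big)=O(\omega).
\end{align*}
Also $\kappa/N\leq\rho_0\ll\omega$. Hence $\Phi\geq e^{-O(\omega)}/N$ on the loop $y=1/N$, which proves the first claim.

For arbitrary $z$, we insert $1-Q_N(rNz)\leq\min(1,4^\omega/(rNy))$ in \eqref{logU} and find that
\begin{align}\label{Phiupper}
\Phi(z)\ll ye^{-4\pi\kappa y}\max\left(1,\frac{4^\omega}{Ny}\right)^2\ll\frac1N+\frac{16^\omega}{N^2y}.
\end{align}
It therefore suffices to show that each $z\in X_1$ has a $\Gamma$-translate with imaginary part $\gg16^{-\omega}N_0/N^2$.

Let $v_i=u_iNz+d_i$, for $i=1,2$, be a reduced basis of the lattice $\ZZ Nz+\ZZ$, so that $|v_1|\leq|v_2|$ and $|v_1v_2|\ll Ny$. A primitive vector $v=uNz+d$ with $\gcd(d,N)=1$ gives a translate with imaginary part $y/|v|^2$. If $\gcd(d_1,N)=1$ we are done, because $y/|v_1|^2\gg1/N$.

Otherwise put $f=\gcd(d_1,N)>1$. The coprime pair $(u_1N/f,d_1/f)$ corresponds to a cusp with $c=N/f<N$. Since $z\in X_1$, we have $f^2y/|v_1|^2\leq h$. By \eqref{width} this gives $y/|v_1|^2\leq1/N_0$, and so $|v_2|^2\ll N^2y/N_0$. As $\gcd(d_1,d_2)=1$, inclusion-exclusion shows that at least $J\varphi(N)/N-2^\omega$ of the integers $1\leq j\leq J$ satisfy $\gcd(d_2+jd_1,N)=1$. There is thus such a $j\leq4^\omega+1$, and $v=v_2+jv_1$ gives the required translate.
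\end{proof}

The next lemma supplies the contour for our lower bound. Some care is needed because $\Phi$ might have degenerate critical points.

\begin{lemma}\label{Pass}
There is a piecewise smooth loop $\mathcal C$, winding once around $\HH/\ZZ$, on which $\Phi\geq\tau$, and which passes exactly once, as a smooth arc, through some critical point $z_0$ of $\Phi$ with $\Phi(z_0)=\tau$.
\end{lemma}
\begin{proof}
Put $\phi=\log(\Phi/\tau)$ and $\mathcal A=\{\phi\geq0\}$. The function $\phi$ is real analytic, and its Hessian always has a negative eigenvalue. By the Morse lemma with a parameter, each zero of $\phi$ is the center of a box with analytic coordinates $(u,v)$ in which $\phi$ is one of
\begin{gather*}
\text{(a) }u,\qquad\text{(b) }u^{2j+1}-v^2,\qquad\text{(c) }-u^{2j}-v^2,\\
\text{(d) }u^{2j}-v^2,\qquad\text{(e) }-v^2,
\end{gather*}
with $j\geq1$. In every case, two points of $\mathcal A$ in the box can be joined within $\mathcal A$ by at most three coordinate segments. The set $\{|\phi|\leq1\}$ is compact modulo $\Gamma$. Hence there is $\delta>0$ such that any two points of $\mathcal A$ at hyperbolic distance less than $3\delta$ are joined in $\mathcal A$ by a piecewise analytic path. For the same reason there is $\epsilon>0$ such that every point with $\phi>-\epsilon$ is within $\delta$ of $\mathcal A$.

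By the definition of $\tau$, some path in $\{\phi>-\epsilon\}$ joins a point $z$ to $z+n$, where $n$ is a nonzero integer. Subdivide it finely, move the division points into $\mathcal A$ (the two endpoints compatibly), and join them up again. We obtain a noncontractible piecewise analytic loop in $\mathcal A/\ZZ$. Its image is a finite graph, so it contains a noncontractible simple loop $\mathcal C$, which necessarily winds once.

Call a point of type (d) or (e) a \emph{pass}, and say that $\mathcal C$ \emph{crosses} it if $u$ changes sign there along $\mathcal C$. If $\mathcal C$ crosses a pass $z_0$, we alter it inside the box so that it follows the $u$-axis near $z_0$, and the lemma follows.

Suppose that $\mathcal C$ crosses no pass. Being simple, it then contains no point of type (e) or (c). It contains only finitely many points of types (b) and (d), and we can avoid those of type (d) by small shortcuts within $\mathcal A$. Now move the loop along the vector field $\nabla\phi+\sum\chi_i\partial_u$, where the $\chi_i\geq0$ are bump functions centered at its points of type (b). The derivative of $\phi$ along this field is nonnegative, and it is positive away from critical points. The points of type (b) are isolated critical points at which the field does not vanish. After a short time the whole loop therefore lies in $\{\phi>0\}$, contrary to the definition of $\tau$.
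\end{proof}

\section{Proof of Theorem \ref{AllLevels}}\label{ProofN}
\subsection{The Upper Bounds}
Both upper bounds rest on a pointwise comparison of $G$ with its truncation at the Sturm bound.

\begin{lemma}\label{Key}
Let $G\in S_k(N)$, let $G_0=\sum_{m\leq K}a(m)q^m$, and let $\mathcal S=\sup_{\HH}y^{k/2}|G_0|$. Then, for all $z\in\HH$,
\begin{align*}
y^{k/2}|G(z)|\leq32K\mathcal S\max\left(1,\Phi(z)/\tau\right)^{k/2}.
\end{align*}
\end{lemma}
\begin{proof}
Fix $0<t<\tau$, and let $\mathcal B$ be the component of $\{\Phi<t\}$ in $\HH/\ZZ$ that contains all points with $y$ large. A noncontractible loop on which $\Phi>t$ separates $\mathcal B$ from the real axis. Thus $\mathcal B$, together with the point $q=0$, is a relatively compact domain in the unit disc, and $\Phi=t$ on its boundary.

Every point with $\Phi<t$ is $\Gamma$-equivalent to a point of $\mathcal B$. Indeed, $\Phi$ is proper on $\Gamma\backslash\HH$ and has no local minimum, so it takes arbitrarily small values on each component of $\{\Phi<t\}$. Points where $\Phi$ is small enough are equivalent to points with $y$ large.

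Put $f=G/U^k$. Then $|f|$ is $\Gamma$-invariant and tends to 0 at every cusp other than $\infty$. By the maximum principle,
\begin{align*}
\mathcal M(s):=\max_{\Phi=s}|f|=\max_{\Phi\geq s}|f|,
\end{align*}
so $\mathcal M$ is nonincreasing.

Next put $R=(G-G_0)/U^k$, so that $|f-R|\leq\mathcal S\Phi^{-k/2}$. Since $6K$ is an integer, $R=O(|q|^{1/6})$ as $y\to\infty$. Hence the subharmonic function
\begin{align*}
\log|R|+\frac{1}{12\kappa}\log\frac t\Phi
\end{align*}
tends to $-\infty$ as $y\to\infty$. Comparing with its values on the boundary of $\mathcal B$, we obtain
\begin{align}\label{Schwarz}
|R|\leq(\Phi/t)^{1/(12\kappa)}Z\quad\text{on }\mathcal B,\qquad\text{where }Z=\mathcal M(t)+\mathcal St^{-k/2}.
\end{align}
Take $s=te^{-2/k}$. The maximum $\mathcal M(s)$ is attained at a point of $\mathcal B$, so
\begin{align*}
Z-\mathcal St^{-k/2}=\mathcal M(t)\leq\mathcal M(s)\leq e\,\mathcal St^{-k/2}+e^{-1/(6K)}Z.
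\end{align*}
As $K\geq\frac12$, this gives $Z\leq(e+1)(6K+1)\mathcal St^{-k/2}\leq30K\mathcal St^{-k/2}$.

Where $\Phi\geq t$ we now have $y^{k/2}|G|=|f|\Phi^{k/2}\leq30K\mathcal S(\Phi/t)^{k/2}$. On $\mathcal B$, and hence wherever $\Phi<t$, inequality \eqref{Schwarz} gives $y^{k/2}|G|\leq\mathcal S+30K\mathcal S\leq32K\mathcal S$. Let $t\to\tau$.
\end{proof}

For $Y\geq1$ put $\Phi_Y=\max(\tau,\sup_{X_Y}\Phi)$. A point outside $X_Y$ is equivalent to some $\sigma_\fa z$ with $\fa\neq\infty$ and $y>Y$. The maximum principle for $q^{-1}(G|\sigma_\fa)$ in the region $y\geq Y$ therefore gives
\begin{align*}
\sup_\HH y^{k/2}|G|\leq e^{2\pi Y}\left(\frac{k}{4\pi eY}\right)^{k/2}\sup_{X_Y}y^{k/2}|G|.
\end{align*}
The area of $\Gamma\backslash\HH$ is $4\pi\kappa$, and $(k-2)!\geq k^{-2}(k/e)^k$. Thus
\begin{align*}
\|G\|\leq k\sqrt\kappa\left(\frac{4\pi e}{k}\right)^{k/2}\sup_\HH y^{k/2}|G|.
\end{align*}
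Also $\mathcal S\leq(k/4\pi e)^{k/2}\sum_{m\leq K}|a(m)|m^{-k/2}$. Combining these estimates with Lemmas \ref{Hecke} and \ref{Key}, we arrive at the explicit bound
\begin{align}\label{ExplicitN}
C(N,k)\leq741\cdot2^\omega N^{1/2}\kappa^{3/2}k^2e^{2\pi Y}\left(\frac{k\,\Phi_Y}{4\pi e\,\tau Y}\right)^{k/2}.
\end{align}

With $Y=1$, Lemma \ref{Uniform} gives $\Phi_1/\tau\leq e^{O(\omega)}N/N_0$, and the upper bound in part (2) follows. For fixed $N$ and large $k$ we take $Y=\log k$. Lemma \ref{CuspValues} then gives $\Phi_Y\leq s_NY(1+O_N(1/k))$, and the upper bound in part (1) follows.

\subsection{The Lower Bound in Part (2)}
The definition of $D(G)$ shows that $C(N,k)\geq K^{-2}$, which is enough when $k$ is bounded. Let $k$ exceed a suitable absolute constant, choose $\fa$ with equality in \eqref{width}, and take $G=P_\fa$. By \eqref{Poincare} and \eqref{Bessel} we have $|a_\fa(1)|\geq\frac12$, so $D(G)\gg k^{-3/2}N^{-2}$ by Lemma \ref{OtherCusp}. At the cusp $\infty$, the moduli in \eqref{Poincare} are multiples of $N/\sqrt{N_0}$. Since $K\leq2^\omega kN$, for $m\leq K$ we get
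\begin{align*}
\frac{|a(m)|}{m^{\frac{k-1}{2}}}\ll\frac{1}{(k-1)!}\left(\frac{2\pi\sqrt{KN_0}}{N}\right)^{k-1}\leq e^{O(k\omega)}\left(\frac{N_0}{kN}\right)^{\frac{k-1}{2}}.
\end{align*}
Inserting these two estimates in the definition of $C(N,k)$ completes the proof of part (2).

\subsection{The Lower Bound in Part (1)}
In this subsection all implied constants may depend on $N$. We may restrict $k$ to a fixed residue class $k_0$ modulo $L$. Choose $\fa$ with $s_\fa=s_N$. By Lemma \ref{OtherCusp} and the Hahn--Banach theorem, there are numbers $x_m$ such that
\begin{align}\label{xm}
a_\fa(1)=\sum_{m\leq K}x_ma(m)\quad(G\in S_k(N)),\qquad|x_m|\ll\frac{k^{3/2}C(N,k)}{m^{\frac{k-1}{2}}}.
\end{align}
Serre duality provides a weakly holomorphic form $g$ of weight $2-k$ with principal part $\sum x_mq^{-m}$ at $\infty$, with principal part $-q^{-1}$ at $\fa$, and with no other poles.

The form $gU^{k-k_0}$ has weight $2-k_0$, a pole of order at most $k_0\kappa$ at $\infty$, and at most simple poles at the other cusps. Hence $f=gU^k$ lies in a finite-dimensional space $V$ of holomorphic functions that does not depend on $k$. Fix a norm $\|\cdot\|_V$ on $V$. By Lemma \ref{CuspValues}, the coefficient of $q^{-1}$ in $gU^{k-k_0}$ at $\fa$ has modulus $s_N^{(k-k_0)/2}$, so
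\begin{align}\label{fnorm}
\|f\|_V\gg s_N^{k/2}.
\end{align}

Take $\mathcal C$ and $z_0$ from Lemma \ref{Pass}, put $y_0=\im z_0$, and let $\widetilde{\mathcal C}$ be the infinite periodic path in $\HH$ that covers $\mathcal C$, oriented from left to right. For $\im\xi<0$ put $\Psi_\xi(z)=(z-\xi)U(z)$ and
\begin{align*}
I(\xi)=\int_{\widetilde{\mathcal C}}\frac{g(z)}{(z-\xi)^k}\,dz=\int_{\widetilde{\mathcal C}}\Psi_\xi(z)^{-k}f(z)\,dz.
\end{align*}
We estimate this integral in two ways. First, folding the path and using the Lipschitz summation formula gives
\begin{align*}
I(\xi)=\frac{(-2\pi i)^k}{(k-1)!}\sum_{1\leq m\leq K}x_mm^{k-1}e^{-2\pi im\xi}.
\end{align*}
Therefore, by \eqref{xm},
\begin{align}\label{Iupper}
|I(\xi)|\leq k^{O(1)}C(N,k)\left(\frac{2\pi e}{k}\right)^k\left(\frac{k}{4\pi ey_0}\right)^{k/2}\qquad(|\xi-\bar z_0|\leq1/k).
\end{align}

Second, we use the saddle point method. We have the identity
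\begin{align*}
|\Psi_{\bar z_0}(z)|^2=\left(4y_0+\frac{|z-z_0|^2}{y}\right)\Phi(z).
\end{align*}
Its right side is stationary at $z_0$, so $\Psi_{\bar z_0}'(z_0)=0$. On $\widetilde{\mathcal C}$ it is at least $\tau(4y_0+|z-z_0|^2/y)$, with equality at $z_0$. Hence $z_0$ is a nondegenerate saddle point, $\widetilde{\mathcal C}$ runs through it from one valley of $|\Psi_{\bar z_0}|^{-1}$ to the opposite one, and the rest of the path makes an exponentially smaller contribution.

For $\xi$ in a small fixed disc about $\bar z_0$, the saddle point moves to a point $z(\xi)$ that depends holomorphically on $\xi$. It satisfies $\xi=z+U(z)/U'(z)$, so $z(\xi)$ is not constant. Deforming the path near $z_0$, we obtain, uniformly on this disc,
\begin{align*}
\mathcal I(\xi):=\sqrt k\,\Psi_\xi(z(\xi))^kI(\xi)=\beta(\xi)f(z(\xi))+O(\|f\|_V/k),
\end{align*}
where $\beta$ is holomorphic, nowhere zero, and independent of $k$ and $f$.

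The map $f\mapsto\beta(\xi)f(z(\xi))$ is injective on the finite-dimensional space $V$. So there is an integer $r$, independent of $k$, such that one of the Taylor coefficients of $\beta(\xi)f(z(\xi))$ at $\bar z_0$ of order at most $r$ has modulus $\gg\|f\|_V$. By Cauchy's inequalities the same is true of $\mathcal I$ when $k$ is large. A second application of Cauchy's inequalities gives a point $\xi$ with $|\xi-\bar z_0|=1/k$ and $|\mathcal I(\xi)|\gg k^{-r}\|f\|_V$. At this point $|\Psi_\xi(z(\xi))|^k\asymp(4y_0\tau)^{k/2}$, so \eqref{fnorm} yields
\begin{align*}
|I(\xi)|\gg k^{-r-1/2}\left(\frac{s_N}{4y_0\tau}\right)^{k/2}.
\end{align*}
Comparing this with \eqref{Iupper}, we find that $y_0$ cancels and
\begin{align*}
C(N,k)\geq k^{-O(1)}\left(\frac{s_Nk}{4\pi e\,\tau}\right)^{k/2},
\end{align*}
as required.

\subsection{The Value of $c_2$}
For $N=2$ we have $s_2=1/8$ and $U^4=S_4=q\,\Pi(-q)^{-8}$. Since $\Pi$ has nonnegative coefficients, the minimum of $\Phi$ on the loop $y=\frac12$ is attained at $\frac{1+i}{2}$. On the other hand, every noncontractible loop meets the line $x=\frac12$. On that line
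\begin{align*}
\log\Phi=\log y-\pi y-4\log\Pi(e^{-2\pi y})
\end{align*}
is concave in $y$ and stationary at the elliptic point $\frac{1+i}{2}$, so it is largest there. Using $|\eta(\frac{1+i}{2})|^4=2\eta(i)^4$ and $\eta(i)=\Gamma(1/4)/(2\pi^{3/4})$, we conclude that
\begin{align*}
\tau_2=\Phi\left(\frac{1+i}{2}\right)=\frac{\eta(i)^4}{4}=\frac{\Gamma(1/4)^4}{64\pi^3}.
\end{align*}
This gives $c_2=2\pi^2/(e\,\Gamma(1/4)^4)$, and Theorem \ref{AllLevels} is proved. \qed

\begin{thebibliography}{99}

\bibitem{Bor} R. E. Borcherds, \emph{The Gross--Kohnen--Zagier theorem in higher dimensions}, Duke Math. J. \textbf{97} (1999), 219--233.

\bibitem{CI} S. Choi and B.-H. Im, \emph{Bounds for the coefficients of cusp forms for $\Gamma_0(3)$}, J. Number Theory \textbf{188} (2018), 48--70.

\bibitem{Del} P. Deligne, \emph{La conjecture de Weil. I}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{43} (1974), 273--307.

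\bibitem{FS} P. Flajolet and R. Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem{GJ} S. Garthwaite and P. Jenkins, \emph{Zeros of weakly holomorphic modular forms of levels 2 and 3}, Math. Res. Lett. \textbf{20} (2013), 657--674.

\bibitem{Ing} A. E. Ingham, \emph{On the difference between consecutive primes}, Quart. J. Math. Oxford \textbf{8} (1937), 255--266.

\bibitem{Iwa} H. Iwaniec, \emph{Topics in Classical Automorphic Forms}, Graduate Studies in Mathematics, vol. 17, American Mathematical Society, 1997.

\bibitem{JP} P. Jenkins and K. Pratt, \emph{Coefficient bounds for level 2 cusp forms and modular functions}, arXiv:1408.1083.

\bibitem{JR} P. Jenkins and J. Rouse, \emph{Bounds for coefficients of cusp forms and extremal lattices}, Bull. Lond. Math. Soc. \textbf{43} (2011), 927--938.

\bibitem{MOS} C. L. Mallows, A. M. Odlyzko, and N. J. A. Sloane, \emph{Upper bounds for modular forms, lattices, and codes}, J. Algebra \textbf{36} (1975), 68--76.

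\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov}.

\bibitem{Pol} A. Pollack, \emph{Automatic convergence for Siegel modular forms}, arXiv:2408.16392.

\bibitem{SPY} R. Schulze-Pillot and A. Yenirce, \emph{Petersson products of bases of spaces of cusp forms and estimates for Fourier coefficients}, arXiv:1602.01803.

\end{thebibliography}

\end{document}
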